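\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cs}{\mathrm{cs}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}
\title{Factorization for stacks without destackification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Harper's weak factorization theorem for smooth Deligne--Mumford stacks, in which destackification is replaced by an induction on the order of a root stack. We also give a short deduction of its consequence that the simple homotopy type of a boundary complex is independent of the compactification.
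\end{abstract}

\maketitle

\section{Introduction}

The weak factorization theorem \cite{AKMW,W} connects two birational smooth complete varieties by blow-ups and blow-downs with smooth centers. Abramovich and Temkin \cite{AT} extended it to blow-ups of stacks. Blow-ups are representable, so they cannot account for a birational morphism that kills stabilizers. Harper showed that root stacks are the only further operation needed. The purpose of this paper is to give a short proof of that result.

\begin{theorem}[{\cite[Theorem 1.1]{H}}]\label{main1}
Let $X_1$ and $X_2$ be smooth Deligne--Mumford stacks, and let $f\colon X_1\dashrightarrow X_2$ be a proper birational map. Suppose that $f$ is an isomorphism on a common open substack $U$, and that $D_1=X_1-U$ and $D_2=X_2-U$ are normal crossings divisors. Then $f$ is a composite
\[
X_1=Y_0\dashrightarrow Y_1\dashrightarrow\cdots\dashrightarrow Y_n=X_2
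\]
of maps that are the identity on $U$, where
\begin{enumerate}
\item every $Y_i$ is a smooth Deligne--Mumford stack whose boundary $Y_i-U$ is a normal crossings divisor;
\item every map, or its inverse, is either the blow-up of a smooth center that lies in the boundary and has normal crossings with it, or a root stack along a smooth component of the boundary.
\end{enumerate}
\end{theorem}

The motivating application answers a question of Chan, Galatius and Payne \cite{CGP}.

\begin{theorem}[{\cite[Theorem 1.2]{H}}]\label{main2}
In the situation of Theorem \ref{main1}, the boundary complexes $\Delta(X_1,D_1)$ and $\Delta(X_2,D_2)$ are simple homotopy equivalent. In particular, this holds for any two smooth proper compactifications of $U$ with normal crossings boundary.
\end{theorem}

The boundary complex records how the branches of the boundary meet. For varieties, its invariance goes back to Danilov \cite{D} and Stepanov \cite{S}, and the statement for simple homotopy type is in Payne \cite{P}.

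Harper's proof of Theorem \ref{main1} reduces to \cite{AT} by means of Bergh's functorial destackification algorithm \cite{B1}, which modifies a stack until its coarse space is smooth. The algorithm is run locally on the target and then descended along a groupoid in stacks. Bergh and Rydh \cite[Theorem D]{BR} shortened this reduction by proving a relative destackification theorem; see also \cite{B2,KT}. The proofs known to us all rest on destackification.

We use neither destackification nor any toric substitute for it, and we never make a coarse space smooth. Instead we allow singular stacks. By \cite{AT}, any two resolutions of a singular stack $X$ are connected by a factorization, so $X$ has a well-defined class $[X]$ modulo factorizations. Up to representable morphisms, every proper birational morphism is a composite of root stacks along Cartier divisors on singular stacks (Lemma \ref{stabilizers}). It remains to see that such a root stack preserves the class (Proposition \ref{roots}). For a root of prime order $p$, this comes down to solving $ma_1+a_2\equiv0\pmod p$ with $0<m<p$, since roots of order $m$ are covered by induction. The results we quote for Theorem \ref{main1} are resolution of singularities, the Keel--Mori theorem, Chow's lemma and \cite{AT}. Each of them is also an input to the earlier proofs.

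\subsection{Attribution}
Lemma \ref{representable} is known. Its proof, included in full, adapts \cite[\S5.4]{H}. The statement on stabilizers inside Lemma \ref{stabilizers} is a relative form of an observation of Reichstein and Youssin \cite[Theorem 4.1]{RY}; compare \cite[Theorem C]{BR}. Following a root by the blow-up of a stratum is a basic move in \cite{B1}, and Kresch \cite{K} used roots of orders less than $p$ to adjust residues modulo $p$ within that algorithm. Lemma \ref{blowup} builds on the description of blow-ups in \cite{S,dFKX}. What we believe to be new is the induction of Proposition \ref{roots}, run over singular stacks, and its use in place of destackification. Our factorization is not functorial; a functorial one is announced in \cite{R}.

\subsection{Assumptions}\label{assumptions}
The ground field has characteristic $0$. A \emph{stack} is a separated Deligne--Mumford stack of finite type, as in \cite[Theorem D]{BR}. Remark \ref{nonseparated} removes separatedness. The stabilizers of $U$ are arbitrary.

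The map $f$ is \emph{proper} if some stack $Z$, containing $U$ as a dense open substack, has proper morphisms to $X_1$ and $X_2$ extending the inclusions of $U$. These morphisms are then isomorphisms over $U$, because the dense open immersion $U\to Z\times_{X_i}U$ is proper. Properness is implicit in \cite{H} and explicit in \cite{BR}. It is necessary, as $\mathbb A^1\subset\mathbb P^1$ shows. It is automatic if $X_1$ and $X_2$ are proper: the morphism $U\to X_1\times X_2$ is finite over the open substack $U\times U$, and we can take for $Z$ the normalization of $X_1\times X_2$ in $U$.

\section{Background}

A \emph{pair} $(X,D)$ is a smooth stack with a reduced normal crossings divisor. The divisor is \emph{snc} if its irreducible components are smooth. A smooth closed substack $C$ has \emph{normal crossings} with $D$ if, in suitable \'etale local coordinates, $D$ is a union of coordinate hyperplanes and $C$ is a coordinate subspace.

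\subsection{Boundary Complexes}
A \emph{generalized $\Delta$-complex} is a presheaf on the category of the sets $\{0,\dots,q\}$, $q\ge0$, and all injections between them. Its realization is glued from simplices along these injections. If it is finite, its barycentric subdivision is a finite CW complex, and this defines its simple homotopy type.

For a pair $(X,D)$, let $D^{[q]}$ be the stack of points of $X$ equipped with an ordered $(q+1)$-tuple of distinct local branches of $D$. Formally, it is the complement of the diagonals in the $(q+1)$-fold fiber power over $X$ of the normalization of $D$. \'Etale locally it is a disjoint union of intersections of $q+1$ branches, so it is smooth.

\begin{definition}
The \emph{boundary complex} $\Delta(X,D)$ has $\pi_0(D^{[q]})$ as its set of $q$-simplices. Its structure maps forget and reorder branches.
\end{definition}

Since $\pi_0$ of a stack is the coequalizer of $\pi_0$ of an \'etale presentation, this is the complex of \cite{CGP} and \cite[\S2.1]{H}.

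\subsection{Root stacks and coarse spaces}
Let $D$ be an effective Cartier divisor on a stack $X$, both possibly singular. The \emph{root stack} $X(D/n)\to X$ classifies $n$-th roots of the line bundle $\cO(D)$ together with its section \cite[\S2]{Ca}. Where $X=\Spec A$ and $D=V(a)$, it is $[\Spec (A[t]/(t^n-a))/\mu_n]$. We write $X(D_1/n,\dots,D_r/n)$ for the result of taking roots along the pullbacks of $D_1,\dots,D_r$ in turn. For a morphism $g\colon Y\to X$ and a geometric point $y$, the \emph{relative stabilizer} at $y$ is the kernel of $\Aut(y)\to\Aut(g(y))$. We use three standard facts.

\begin{itemize}
\item[(R1)] The morphism $X(D/n)\to X$ is a proper flat homeomorphism and an isomorphism away from $D$. It commutes with base change. A root of order $mn$ is a composite of roots of orders $m$ and $n$.
\item[(R2)] A root along a smooth boundary component of a pair locally replaces one coordinate by its $n$-th root. With the reduced preimage of the boundary, it is again a pair, and snc boundaries stay snc.
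\item[(R3)] If $g\colon Y\to X$ satisfies $g^*D_i=nE_i$ for effective Cartier divisors $E_i$, then $g$ lifts to $Y\to X(D_1/n,\dots,D_r/n)$. The lift is representable if and only if the relative stabilizer of $g$ at each $y$ acts faithfully on $\bigoplus_i\cO(E_i)|_y$.
\end{itemize}
The last assertion holds because a morphism is representable exactly when it is injective on stabilizers.

We write $X_\cs$ for the coarse space of $X$, and we need the relative form of this construction.

\begin{theorem}[{\cite{KM}, \cite[Theorem 3.1]{AOV}, \cite[Lemma 2.2.3]{AV}}]\label{coarse}
A proper morphism of stacks $X\to S$ factors as $X\xrightarrow{\pi}W\to S$, where $W\to S$ is proper and representable, and $\pi$ is a coarse space map \'etale locally on $S$. In particular, $\pi$ is a homeomorphism and $\pi_*\cO_X=\cO_W$.

Let $A$ be the strictly henselian local ring of $X$ at a geometric point $x$, and let $G$ be the relative stabilizer at $x$. Over the strict henselization of $W$ at $\pi(x)$, the morphism $\pi$ becomes $[\Spec A/G]\to\Spec A^G$, with $G$ acting trivially on the residue field of $A$.
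\end{theorem}

\subsection{Resolution and Weak Factorization}

\begin{theorem}[Resolution {\cite{T1,T2}}]\label{resolution}
Let $U$ be a smooth dense open substack of a reduced stack $X$. There is a composite of blow-ups $X'\to X$, with centers disjoint from $U$, such that $X'$ is smooth and $X'-U$ is an snc divisor.
\end{theorem}

\begin{theorem}[Chow's lemma {\cite[Corollaire 5.7.12]{RG}}]\label{chow}
Let $M'\to M$ be a proper morphism of noetherian algebraic spaces that is an isomorphism over an open subspace $M^\circ$. There is an ideal $J$ on $M$, trivial on $M^\circ$, such that $\Bl_JM\to M$ factors through $M'$.
\end{theorem}

\begin{theorem}[{\cite[\S1.2 and Theorem 1.4.1]{AT}}]\label{wf}
Let $(X,D)$ be a pair and $I$ an ideal on $X$ that is trivial on $U=X-D$. Suppose that $Z=\Bl_IX$ is smooth and that $Z-U$ is a normal crossings divisor. Then $Z\to X$ has a factorization as in Theorem \ref{main1} that uses no root stacks, and all of whose terms are blow-ups of $X$ along ideals trivial on $U$.
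\end{theorem}

\section{Singular Models}

Fix a pair $(S,B)$ and put $U=S-B$.

\begin{definition}
A \emph{model} is a reduced stack $X$ with a proper morphism $X\to S$ that is an isomorphism over $U$, such that $U$ is dense in $X$. Morphisms of models are taken over $S$. A \emph{boundary divisor} on $X$ is any effective Cartier divisor disjoint from $U$.

A model is \emph{good} if it is smooth and $X-U$ is a normal crossings divisor. Two good models are \emph{equivalent} if they are joined by a chain of good models whose steps are as in Theorem \ref{main1}(2).
\end{definition}

Morphisms of models are proper, and they pull boundary divisors back to boundary divisors. A root stack of a model along a boundary divisor is again a model, since $U$ remains schematically dense by flatness.

\begin{lemma}\label{representable}
If $Y\to X$ is a representable morphism of good models, then $Y$ and $X$ are equivalent.
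\end{lemma}

\begin{proof}
Apply Theorem \ref{chow} to $Y_\cs\to X_\cs$ and $U_\cs$ to get an ideal $J$. Blow up $J\cO_X$ and resolve, obtaining a good model $Z$ and a morphism $h\colon Z\to X$. Since $J\cO_Z$ is invertible, $h$ factors through $P=X\times_{X_\cs}Y_\cs$. The morphism $Y\to P$ is representable, proper and quasi-finite, hence finite, and it is an isomorphism over $U$. As $Z$ is normal, the closure of $U$ in $Z\times_PY$ maps isomorphically to $Z$. Thus $h$ factors through $Y$.

Because $h$ is a composite of blow-ups with centers disjoint from $U$, there is a boundary divisor $E$ on $Z$ with $\cO(-E)$ very ample relative to $h$. Since $X$ is normal, $I=h_*\cO(-E)$ is an ideal. It is trivial on $U$, and $Z=\Bl_IX$. By the universal property of blowing up, we also have $Z=\Bl_{I\cO_Y}Y$. Now apply Theorem \ref{wf} to $Z\to X$ and to $Z\to Y$.
\end{proof}

Any model $X$ receives a representable morphism from a good model $X'$, by Theorem \ref{resolution}. Define $[X]$ to be the equivalence class of $X'$.

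\begin{corollary}\label{class}
The class $[X]$ is well defined, and $[Y]=[X]$ for every representable morphism of models $Y\to X$.
\end{corollary}

\begin{proof}
Given two choices $X'$ and $X''$, resolve the closure of $U$ in $X'\times_XX''$. The result is a good model with representable morphisms to both, so Lemma \ref{representable} applies. For the second claim, any choice for $Y$ is also a choice for $X$.
\end{proof}

The next lemma shows that root stacks account for all failure of representability.

\begin{lemma}\label{stabilizers}
Let $X$ be a good model with snc boundary. There are a model $W$ representable over $S$, boundary divisors $F_1,\dots,F_r$ on $W$, an integer $N\geq1$, and a representable morphism of models
\[
X\longrightarrow W(F_1/N,\dots,F_r/N).
\]
\end{lemma}

\begin{proof}
Let $E_1,\dots,E_r$ be the components of $X-U$, and let $\pi\colon X\to W$ be as in Theorem \ref{coarse}. Then $W$ is a model. The relative stabilizers of $X\to S$ have bounded order, and we let $N$ be a common multiple of their orders.

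Take $x$, $A$ and $G$ as in that theorem. For each $E_i$ through $x$, the ideal of $E_i$ in $A$ is principal and $G$-stable. By averaging, it has a generator $t_i$ on which $G$ acts through a character $\chi_i$. Then $t_i^N$ is invariant and $(t_i^NA)^G=t_i^NA^G$. Hence the ideal $\pi_*\cO(-NE_i)\subset\cO_W$ defines a boundary divisor $F_i$ with $\pi^*F_i=NE_i$. By (R3) we get the desired morphism. To see that it is representable, we must show that an element $g\in G$ with all $\chi_i(g)=1$ is trivial.

Since the boundary is snc, we can extend the $t_i$ to a regular system of parameters of $A$ consisting of eigenvectors of $g$. Let $\mathfrak p$ be the prime ideal generated by the parameters whose eigenvalue is not $1$. Then $g$ acts trivially on the residue field and the cotangent space of $A/\mathfrak p$. It has finite order and the characteristic is $0$, so it acts trivially on $A/\mathfrak p$. No $t_i$ lies in $\mathfrak p$, so the point $\mathfrak p$ lies over $U$. But $G$ acts freely over $U$, where $\pi$ is an isomorphism. Hence $g=1$.
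\end{proof}

\section{Invariance of simple homotopy type under roots and blow-ups}

This section is needed only for Theorem \ref{main2}.

\begin{lemma}\label{rootcomplex}
If the pair $(X',D')$ is a root stack of $(X,D)$ along a smooth component of $D$, then $\Delta(X',D')\cong\Delta(X,D)$.
\end{lemma}

\begin{proof}
By (R1) and (R2), each morphism $D'^{[q]}\to D^{[q]}$ is a homeomorphism.
\end{proof}

For blow-ups we use the following consequence of the vanishing of the Whitehead group of the trivial group \cite[\S\S5, 8]{Co}.
\begin{itemize}
\item[$(*)$] Let $M$ be a contractible subcomplex of a finite contractible CW complex $M'$, and let $M\to P$ be a cellular map to a finite CW complex. Then $P\subset P\cup_MM'$ is a simple homotopy equivalence.
\end{itemize}
It applies to generalized $\Delta$-complexes through their barycentric subdivisions.

\begin{lemma}\label{blowup}
Let $(X,D)$ be a pair and $C\subset D$ a smooth closed substack having normal crossings with $D$. Let $X'=\Bl_CX$, and let $D'$ be the reduced preimage of $D$. Then $\Delta'=\Delta(X',D')$ and $\Delta=\Delta(X,D)$ are simple homotopy equivalent.
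\end{lemma}

\begin{proof}
We may assume that $C$ is connected and nonempty. Write $D'=\widetilde D+E$, where $\widetilde D$ is the strict transform and $E$ is the exceptional divisor. Put $C_q=C\times_XD^{[q]}$ and $E_q=E\times_{X'}\widetilde D^{[q]}$. Define complexes $L$, $\widetilde L$ and $\widetilde\Delta$ whose sets of $q$-simplices are $\pi_0(C_q)$, $\pi_0(E_q)$ and $\pi_0(\widetilde D^{[q]})$ respectively.

In local coordinates, $C_q$ is smooth, and $\widetilde D^{[q]}$ is the blow-up of $D^{[q]}$ along $C_q$, with exceptional divisor $E_q$. This blow-up deletes the components common to $C_q$ and $D^{[q]}$. Every other component of $C_q$ or of $D^{[q]}$ has nonempty connected preimage. So $\widetilde L\subset L$ and $\widetilde\Delta\subset\Delta$, and the simplices of $L$ outside $\widetilde L$ correspond bijectively to those of $\Delta$ outside $\widetilde\Delta$. This gives the first of the identities
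\[
\Delta=\widetilde\Delta\cup_{\widetilde L}L,\qquad
\Delta'=\widetilde\Delta\cup_{\widetilde L}\Cone(\widetilde L).
\]
The second holds because $E$ is smooth and connected: sort the tuples of branches of $D'$ according to whether they include $E$. Here the cone on the empty complex is a point.

We claim that $L$ is contractible. The branches of $D$ that contain $C$ form a finite \'etale cover of $C$, which is nonempty because $C\subset D$. As $C$ is connected, they span a simplex $\tau$ of $L$, unique up to reordering. Any simplex $\sigma$ of $L$ is a face of a simplex $\sigma^+$, obtained by appending the branches that contain $C$ and are missing from $\sigma$. This $\sigma^+$ is unique up to the order of the appended branches. Inside $\sigma^+$, move each point of $\sigma$ linearly to the barycenter of the face spanned by the branches containing $C$. These homotopies do not depend on the chosen order, and they are compatible with faces and reorderings of $\sigma$. They therefore contract $L$ to the barycenter of $\tau$.

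Finally, the complex $K=\widetilde\Delta\cup_{\widetilde L}\Cone(L)$ can be written in two ways:
\[
K=\Delta\cup_L\Cone(L)=\Delta'\cup_{\Cone(\widetilde L)}\Cone(L).
\]
By $(*)$, both $\Delta\subset K$ and $\Delta'\subset K$ are simple homotopy equivalences.
\end{proof}

\section{The Construction}

We return to models over a pair $(S,B)$ and show that they all have the same class.

\subsection{\sc Step I - The case of a root stack}

\begin{proposition}\label{roots}
For every model $X$, every boundary divisor $D$ on $X$ and every $n\ge1$, we have $[X(D/n)]=[X]$.
\end{proposition}

\begin{proof}
We use induction on $n$, for all $X$ and $D$ at once. The case $n=1$ is trivial and the composite case follows from (R1). So let $n=p$ be prime.

Suppose that $g\colon X'\to X$ is either a representable morphism of models or a root of order $m<p$ along a boundary divisor. Its base change
\[
X'(g^*D/p)\longrightarrow X(D/p)
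\]
is a morphism of the same kind. By Corollary \ref{class} or the induction hypothesis, $[X']=[X]$ and $[X'(g^*D/p)]=[X(D/p)]$. \emph{We are therefore free to replace $X$ and $D$ by $X'$ and $g^*D$.}

First resolve, so that $X$ is smooth with snc boundary. Write $D=\sum a_iD_i$, where the $D_i$ are the components of the boundary. Call $D_i$ \emph{ramified} if $p\nmid a_i$.

Suppose that two ramified components, say $D_1$ and $D_2$, meet. Choose $m$ with
\[
0<m<p,\qquad ma_1+a_2\equiv0\pmod p .
\]
Take the root of order $m$ along $D_1$. This multiplies the first multiplicity by $m$. It does not change the other multiplicities, nor which components are ramified, nor which components meet. Next blow up the intersection of the first two components. The boundary remains snc, and these two components become disjoint. Every exceptional component has multiplicity $ma_1+a_2$, so it is not ramified. Thus fewer pairs of ramified components meet than before. After finitely many repetitions, we may assume that the ramified components are pairwise disjoint.

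Now let $Y\to X$ be obtained by taking the root of order $p$ along each ramified component in turn. These are steps of the kind allowed in Theorem \ref{main1}, so $[Y]=[X]$. A ramified component $D_i$ pulls back to $pE_i$, where $E_i$ is its reduced preimage. Hence $D$ pulls back to $pE$, where
\[
E=\sum_{p\,\nmid\, a_i}a_iE_i+\sum_{p\,\mid\, a_i}\frac{a_i}{p}\,D_i|_Y .
\]
By (R3) we get a morphism $Y\to X(D/p)$. A point $y$ with nontrivial relative stabilizer over $X$ lies on exactly one $E_i$, and that stabilizer is $\mu_p$. It acts on $\cO(E)|_y$ by the $a_i$-th power of a faithful character, and this is faithful because $p\nmid a_i$. So $Y\to X(D/p)$ is representable, and $[X(D/p)]=[Y]=[X]$.
\end{proof}

\begin{example}
Take $p=5$ and two curves on a surface that cross with multiplicities $(1,2)$. Blowing up the crossing creates a new one with multiplicities $(3,1)\equiv3\cdot(1,2)$. So blow-ups of crossings alone never separate the ramified components. A cube root along the first curve changes $(1,2)$ to $(3,2)$, and then one blow-up suffices.
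\end{example}

\subsection{\sc Step II - The case of a proper morphism}

\begin{proposition}\label{all}
Every model $X$ satisfies $[X]=[S]$.
\end{proposition}

\begin{proof}
After resolving, we may assume that $X$ is good with snc boundary. In the notation of Lemma \ref{stabilizers},
\[
[X]=[W(F_1/N,\dots,F_r/N)]=[W]=[S].
\]
The outer equalities are Corollary \ref{class}. The middle one is Proposition \ref{roots}, applied $r$ times.
\end{proof}

\subsection{\sc Step III - Proof of the main theorems}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Take $Z$ as in \S\ref{assumptions}. After reducing and resolving $Z$, it is a good model over both $X_1$ and $X_2$. Proposition \ref{all} with $S=X_1$ gives a chain of the required kind from $X_1$ to $Z$. With $S=X_2$, it gives one from $Z$ to $X_2$. Every step is the identity on $U$, so the two chains together factor $f$. This proves Theorem \ref{main1}. Applying Lemma \ref{rootcomplex} or Lemma \ref{blowup} to each step proves Theorem \ref{main2}.
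\end{proof}

\begin{remark}\label{nonseparated}
Both theorems hold for a proper birational map $f$ when $X_1$ and $X_2$ are only quasi-separated. Their separatedness was used only to form coarse spaces in the first paragraph of the proof of Lemma \ref{representable}. That paragraph produces a sequence of blow-ups of $X$, with centers disjoint from $U$, whose composite factors through $Y$. Such a sequence exists for any representable proper morphism $Y\to X$ of noetherian stacks that is an isomorphism over a common dense open $U$, by Rydh's form of Chow's lemma \cite[Theorem 3.1]{R}. One resolves the result and continues as before.
\end{remark}

\end{document}
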